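\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{{\mathrm{diam}}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\B}{{\mathbf B}}

\begin{document}

\title[A short proof of the diameter bound]{A Short Proof of the Diameter
Bound for Random Geometric Graphs in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the graph on $n$ uniform random points of the unit ball
$\B\subset\Rr^d$, $d\geq2$, whose edges are the pairs at $\ell_p$-distance at
most $\lambda$. Ellis, Martin and Yan proved that, all the way down to the
connectivity threshold, the diameter of $G$ is almost always
$\diam_p(\B)(1+O((\ln\ln n/\ln n)^{1/d}))/\lambda$, up to rounding. We give a
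short, self-contained proof. A union bound shows that the sample leaves few
holes near any point. Hence, among $\lceil\ln n\rceil$ concentric spheres, one
is lined with vertices, and it can be used to shorten any path between two
points inside it. This suffices to repair the gaps in a path that follows a
straight line.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{random geometric graph}, the vertices are random points of a metric
space and the edges record which of them are close together. Such graphs are a
standard model of wireless networks, in which graph distance counts the
transmissions needed to deliver a message. The general theory is developed in
M.~Penrose's book \cite{P03}.

This article concerns the \emph{unit ball random geometric graph}
$G=G^d_p(\lambda,n)$, where $d\geq2$, $p\in[1,\infty]$ and $\lambda>0$. Its
vertex set $V_n$ is a sample of $n$ independent uniform points from the
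Euclidean unit ball $\B\subset\Rr^d$, and distinct $x,y\in V_n$ are joined when
$\|x-y\|_p\leq\lambda$. Write $D=\diam_p(\B)$ for the $\ell_p$-diameter of
$\B$, and put
$$\rho=(\ln\ln n/\ln n)^{1/d}.$$
R.~Ellis, J.~Martin and C.~Yan \cite[Proposition~7 and Theorem~10]{EMY07}
showed that above the connectivity threshold, with probability tending to~$1$,
\begin{equation}\label{eqn:main}
\frac{D-o(1)}{\lambda}~\leq~\diam(G)~\leq~
\left\lceil\frac{D+O(\rho)}{\lambda}\right\rceil .
\end{equation}
(They omit the ceiling. It is absorbed by the error term when
$\lambda=O(\rho)$, and for larger $\lambda$ the bound can be false without it;
see the end of \S\ref{sec:tight}.) Their proof of the upper bound has two
stages. The first bounds graph distances up to a constant factor, using
unicoherence, an enumeration of connected sets of lattice cubes, and a separate
argument near the boundary. The second routes paths along a family of diameters
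of $\B$, called pins, whose defects are controlled by a second moment estimate.

Graph distances have since been studied in several related models.
T.~Friedrich, T.~Sauerwald and A.~Stauffer \cite{FSS13} extended the
constant-factor bound to distant vertices of the giant component. J.~D\'{\i}az,
D.~Mitsche, G.~Perarnau and X.~P\'erez-Gim\'enez \cite{DMPP16}, and then
V.~Dani, J.~D\'{\i}az, T.~Hayes and C.~Moore \cite{DDHM21}, obtained error terms
that are sharper for large radii, but their upper bounds require the radius to
exceed a sufficiently large multiple of the threshold. K.~Dubin, C.~Gorski and
M.~Michelen \cite{DGM26} used first-passage percolation to find the first-order
behavior of distances in the giant component on a compact manifold.

Our purpose is to prove \eqref{eqn:main}, in its whole range and with the same
error term, by a more elementary argument. The saving comes from two
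observations. The constant-factor bound can be replaced by a crude
polylogarithmic bound for nearby vertices, and this crude bound follows from the
pigeonhole principle applied to concentric spheres. We prove
\begin{itemize}
\item the lower bound in \eqref{eqn:main} (Proposition~\ref{prop:lower} of
\S\ref{sec:lower});
\item the local upper bound for nearby vertices (Theorem~\ref{thm:local} of
\S\ref{sec:local}); and
\item the upper bound in \eqref{eqn:main}, in a form that applies to every pair
of vertices (Theorem~\ref{thm:tight} of \S\ref{sec:tight}).
\end{itemize}
The form for pairs is announced, with a sketch, at the end of
\cite[\S6]{EMY07}.

No result from the literature is used in the proofs, but several ideas are
borrowed. From \cite{EMY07} we take the lower bound argument, the scale
$\rho\lambda$, the plan of following a line with occasional detours, and the
use of packing to bound the length of a confined path. When no detours are
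needed, following a segment through small occupied regions is a standard
device; compare \cite{MP03,ACPV18}. Union bounds on clusters of sparse cells
are also standard (see, e.g., \cite{BBKMW11}), and our spheres play the role
that open circuits in annuli play in planar percolation \cite{G99}.

\section{Definitions and Notation}

We write $d_G(x,y)$ for the least number of edges in a path of $G$ from $x$ to
$y$ (infinite if no path exists), and $\diam(G)$ for its maximum over
$x,y\in V_n$. The closed $\ell_p$-ball with center $x$ and radius $r$ is
$B_p(x,r)$. Spheres are always Euclidean, and cubes are closed with sides
parallel to the axes. We pass between norms by the standard inequalities
\begin{equation}\label{eqn:norms}
d^{-1/2}\|w\|_2\leq\|w\|_p\leq d^{1/2}\|w\|_2,
\qquad \|w\|_\infty\leq\|w\|_p\leq d\|w\|_\infty .
\end{equation}
The value $D=2\max(1,d^{1/p-1/2})$ and two elementary facts about caps are
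checked in the Appendix.

An event holds \emph{almost always} if its probability tends to $1$ as
$n\to\infty$. Here $d$ is fixed and $\lambda$ may depend on $n$. Inequalities
are asserted only for sufficiently large~$n$.

\section{The connectivity hypothesis}\label{sec:conn}

The hypothesis of \cite[Theorem~10]{EMY07} is that $\lambda$ lies in one of the
ranges in which \cite[Theorem~6]{EMY07} makes $G$ almost always connected. In
each of these ranges $n\lambda^d\geq\frac{2(d-1)}{d\alpha}\ln n$, where
$\alpha=\vol(B_p(0,1))/\vol(\B)\leq 2^d/\vol(\B)$. In particular,
\begin{equation}\label{eqn:range}
n\lambda^d\geq c\ln n
\end{equation}
for a constant $c>0$ depending only on $d$.

The exact position of the threshold will play no part. We assume only that
\eqref{eqn:range} holds for some fixed $c>0$, and we prove upper bounds of the
form ``almost always, if $G$ is connected, then \dots''. Under the hypothesis
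of \cite{EMY07}, the proviso that $G$ is connected can therefore be dropped.

\section{A lower bound for the diameter}\label{sec:lower}

For completeness we include the argument of \cite[Proposition~7]{EMY07}, which
finds vertices in two opposite caps of $\B$.

\begin{proposition}\label{prop:lower}
If $h=h(n)\in(0,1]$ satisfies $nh^{(d+1)/2}\to\infty$, then almost always
$\diam(G)\geq(1-h)D/\lambda$. In particular, one may take $h=\rho$.
\end{proposition}

\begin{proof}
By \S\ref{app:diam}, there is a Euclidean unit vector $a$ with
$\|w\|_p\geq\frac D2\langle a,w\rangle$ for all $w$. By \S\ref{app:caps}, each
of the two caps $\{w\in\B:\pm\langle a,w\rangle\geq1-h\}$ has volume
$\Omega(h^{(d+1)/2})$, so it misses $V_n$ with probability
$\exp(-\Omega(nh^{(d+1)/2}))=o(1)$. Vertices in opposite caps are at
$\ell_p$-distance at least $(1-h)D$, and each edge has length at most $\lambda$.
\end{proof}

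\section{The local upper bound}\label{sec:local}

From now on we assume \eqref{eqn:range}. We also assume $\lambda\leq D$, since
otherwise $G$ is complete and our upper bounds are trivial. Set
$$m=\lceil\ln n\rceil,\qquad L=m^{d+3},\qquad \delta=A\rho\lambda,$$
where the constant $A$ is defined by $c\,(A/4d)^d=d(d+4)+1$. For large $n$ we
have $\delta\leq\lambda/6$.

\begin{theorem}\label{thm:local}
Almost always, if $G$ is connected, then $d_G(x,y)\leq m^{d+1}$ for all
$x,y\in V_n$ with $\|x-y\|_p\leq m\lambda$.
\end{theorem}

The proof rests on the following notion and on Lemma~\ref{lem:holes}, which is
the only probabilistic step in either upper bound.

\begin{definition}[Holes]
A point $z\in\B$ is a \emph{hole} if $B_p(z,\delta)$ contains no vertex.
\end{definition}

\begin{lemma}\label{lem:holes}
Almost always, both of the following hold.
\begin{enumerate}
\item[(i)] There is no set of $m$ holes whose pairwise $\ell_p$-distances all
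lie in $(2\delta,L\lambda]$.
\item[(ii)] If $\lambda>1/L$, then there are no holes at all.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\Rr^d$ by a grid of cubes of side $s=\delta/(2d)$, and call those
contained in $\B$ \emph{cells}. For every $z\in\B$, some cell lies in
$B_p(z,\delta)$. Indeed, let $t=s\sqrt d\leq1$ be the Euclidean diameter of a
grid cube. A grid cube containing $(1-t)z$ lies in the ball $(1-t)z+t\B$, which
is contained in $\B$ and in $B_p(z,2t\sqrt d)=B_p(z,\delta)$.

A random point of $\B$ falls in a given cell with probability
$q=s^d/\vol(\B)\geq(\delta/4d)^d$. By \eqref{eqn:range} and the choice of $A$,
$$nq\geq(d(d+4)+1)\ln\ln n .$$
In particular, there are at most $1/q\leq n$ cells.

If (i) fails, we obtain $m$ distinct cells containing no vertex, all lying in
the cube of side $4L\lambda$ concentric with the first of them. Such a cube
contains at most $(4L\lambda/s)^d\leq m^{d(d+4)}$ cells, because
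$\lambda/s=o(m)$. Any $m$ given cells are all empty with probability
$(1-mq)^n\leq e^{-mnq}$. So (i) fails with probability at most
\begin{equation}\label{eqn:union}
n\left((4L\lambda/s)^d\,e^{-nq}\right)^m
~\leq~ n\left(\frac{m^{d(d+4)}}{(\ln n)^{d(d+4)+1}}\right)^m
~\leq~ ne^{-2m}~\leq~\frac1n .
\end{equation}

If $\lambda>1/L$, then $nq\geq n(A\rho/(4dL))^d\geq\sqrt n$. The probability
that some cell is empty is then at most $ne^{-\sqrt n}$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $G$ is connected and that Lemma~\ref{lem:holes}(i) holds. Let
$x,y\in V_n$ with $\|x-y\|_p\leq m\lambda$.

\textbf{Step 1.} We find a sphere around $x$ and $y$ that is lined by a
connected subgraph. Consider the $m$ spheres with center $x$ and radii
$(m+j)\sqrt d\,\lambda$, for $1\leq j\leq m$. By \eqref{eqn:norms}, $y$ is
strictly inside all of them, and points on different spheres are at
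$\ell_p$-distance between $\lambda$ and $4dm\lambda\leq L\lambda$. By (i), one
of these spheres, say $S$, contains no hole.

The set $\Sigma=S\cap\B$ is a spherical cap (possibly empty or all of $S$), so
it is connected; see \S\ref{app:caps}. Let
$$W=\{w\in V_n~:~B_p(w,\lambda/2)\cap\Sigma\neq\emptyset\}.$$
The balls $B_p(w,\lambda/2)$, $w\in W$, cover $\Sigma$, because $\Sigma$
contains no hole. If two of them meet, their centers are adjacent. Hence $W$
induces a connected subgraph: a partition of $W$ into two nonempty parts with
no edge between them would split $\Sigma$ into two disjoint nonempty closed
sets.

\textbf{Step 2.} We use $W$ to confine a path from $x$ to $y$. If exactly one
end of an edge is strictly inside $S$, then the segment joining its ends meets
$\Sigma$, so one of the two ends belongs to $W$. Now take any path from $x$ to
$y$. If it does not stay strictly inside $S$, then it visits $W$, and it is
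strictly inside $S$ before its first visit and after its last. Replace the part
between these two visits by a path in $W$.

In either case, $x$ and $y$ are joined using only vertices inside $S$ or in
$W$. These all lie in the cube with center $x$ and side $5dm\lambda$. Take a
shortest path from $x$ to $y$ within this cube, and divide the cube into
$(5d^2m)^d$ subcubes of side $\lambda/d$. The vertices in a subcube are
pairwise adjacent, so the path contains at most two of them. Therefore
$d_G(x,y)\leq2(5d^2m)^d\leq m^{d+1}$.
\end{proof}

\section{The asymptotically tight upper bound}\label{sec:tight}

We now follow the segment between two vertices, using Theorem~\ref{thm:local}
to get past the holes.

\begin{theorem}\label{thm:tight}
For every $d\geq2$ and $c>0$ there is a constant $C$ with the following
property. Let $p\in[1,\infty]$ and $n\lambda^d\geq c\ln n$. Then almost always,
if $G=G^d_p(\lambda,n)$ is connected,
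$$d_G(x,y)~\leq~\left\lceil\frac{\|x-y\|_p+C\rho}{\lambda}\right\rceil
\qquad\text{for all }x,y\in V_n .$$
In particular, if $G$ is almost always connected, then almost always
$$\diam(G)~\leq~\left\lceil
\frac{\diam_p(\B)+C(\ln\ln n/\ln n)^{1/d}}{\lambda}\right\rceil .$$
\end{theorem}

\begin{proof}
Suppose that $G$ is connected and that the conclusions of
Theorem~\ref{thm:local} and Lemma~\ref{lem:holes} hold. Given $x,y\in V_n$, put
\begin{equation}\label{eqn:k}
k=\left\lceil\frac{\|x-y\|_p}{\lambda-2\delta}\right\rceil
~\leq~\left\lceil\frac{\|x-y\|_p+3AD\rho}{\lambda}\right\rceil ,
\end{equation}
where the inequality uses $\delta=A\rho\lambda\leq\lambda/6$. If $k\leq1$, then
$d_G(x,y)\leq k$ and we are done. Otherwise, let $x=z_0,z_1,\dots,z_k=y$ be
equally spaced along the segment from $x$ to $y$. Their $\ell_p$-spacing is at
most $\lambda-2\delta$ and greater than $(\lambda-2\delta)/2\geq2\delta$. By
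Lemma~\ref{lem:holes}(i), any block of at most $L$ consecutive points $z_i$
includes fewer than $m$ holes. So the total number $H$ of holes among the $z_i$
is at most $m\lceil k/L\rceil$.

For each $z_i$ that is not a hole, choose a vertex $v_i\in B_p(z_i,\delta)$,
taking $v_0=x$ and $v_k=y$. If $v_i$ and $v_j$ are successive in this list,
then $j-i\leq m$ and
$$\|v_i-v_j\|_p\leq(j-i)(\lambda-2\delta)+2\delta\leq(j-i)\lambda .$$
If $j=i+1$, this gives $d_G(v_i,v_j)\leq1$. The case $j>i+1$ occurs at most $H$
times, and then $d_G(v_i,v_j)\leq m^{d+1}$ by Theorem~\ref{thm:local}. Hence
\begin{equation}\label{eqn:sum}
d_G(x,y)\leq k+m^{d+1}H .
\end{equation}

If $\lambda>1/L$, then $H=0$ by Lemma~\ref{lem:holes}(ii). If
$\lambda\leq1/L$, then $k\leq2D/\lambda$ and
$$m^{d+1}H~\leq~m^{d+2}\left(\frac kL+1\right)~=~\frac{k+L}{m}
~\leq~\frac{2D+1}{m\lambda}~\leq~\frac{\rho}{\lambda}.$$
In both cases $m^{d+1}H$ is an integer not exceeding $\rho/\lambda$. Since
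$D\leq2\sqrt d$, the theorem follows from \eqref{eqn:k} and \eqref{eqn:sum}
with $C=6A\sqrt d+1$.
\end{proof}

Two remarks complete the comparison with \cite{EMY07}. The first concerns
rounding. Theorem~\ref{thm:tight} gives $\diam(G)\leq(D+C\rho+\lambda)/\lambda$,
which is the unrounded bound $(D+O(\rho))/\lambda$ of \cite[Theorem~10]{EMY07}
whenever $\lambda=O(\rho)$. For larger $\lambda$ the unrounded bound can fail,
even if $\lambda\to0$. Take $j=\lfloor\ln\ln n\rfloor$ and
$\lambda=D/(j+\frac12)$. Then $(D+O(\rho))/\lambda=j+\frac12+o(1)$, whereas
Proposition~\ref{prop:lower} with $h=\rho$ shows that almost always
$\diam(G)>j$, and hence $\diam(G)\geq j+1$.

The second is that the constant-factor bound \cite[Theorem~8]{EMY07}, which we
did not need, comes out of the same proof. Take instead $\delta=\lambda/6$, and
let $m$ be a constant larger than both $(24d)^d/c$ and $2(5d^2)^d$. Then
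$nq\geq c(24d)^{-d}\ln n$, so the left side of \eqref{eqn:union} is
$O(n^{1-cm/(24d)^d})=o(1)$. The proofs of Theorem~\ref{thm:local} and of
\eqref{eqn:sum} are unchanged. Since $H\leq k$, we find that almost always, if
$G$ is connected, then $d_G(x,y)\leq K\lceil\|x-y\|_p/\lambda\rceil$ for all
$x,y\in V_n$, with $K=2(1+m^{d+1})$.

\appendix
\section{Facts about norms and caps}

\subsection{The $\ell_p$-diameter of the ball}\label{app:diam}
Let $\kappa=\max(1,d^{1/p-1/2})$. Put $a=d^{-1/2}(1,\dots,1)$ if $p\leq2$, and
$a=(1,0,\dots,0)$ if $p>2$. For all $w\in\Rr^d$,
$$\kappa\langle a,w\rangle~\leq~\|w\|_p~\leq~\kappa\|w\|_2 .$$
For $p\leq2$ both inequalities are cases of H\"older's inequality, and for
$p>2$ they read $w_1\leq\|w\|_p\leq\|w\|_2$. Equality holds at $w=a$, so
$D=2\kappa$.

\subsection{Spherical caps}\label{app:caps}
For $0<h\leq1$, the solid cap $\{w\in\B:\langle a,w\rangle\geq1-h\}$ contains a
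cone of height $h$ whose base is a $(d-1)$-dimensional ball of radius
$\sqrt{2h-h^2}\geq\sqrt h$. Its volume is therefore $\Omega(h^{(d+1)/2})$.

Finally, let $S$ be the sphere with center $x$ and radius $r$. For a Euclidean
unit vector $u$, the point $x+ru$ lies in $\B$ exactly when
$$2r\langle u,x\rangle\leq1-r^2-\|x\|_2^2 .$$
If $x=0$, this holds for all $u$ or for none. Otherwise, the inequality is
preserved as $u$ moves to $-x/\|x\|_2$ along a shortest great-circle arc. Since
$d\geq2$, it follows in both cases that $S\cap\B$ is connected.

\begin{thebibliography}{10}

\bibitem{ACPV18}
E.~Arias-Castro, A.~Channarond, B.~Pelletier and N.~Verzelen,
\emph{On the estimation of latent distances using graph distances},
arXiv:1804.10611.

\bibitem{BBKMW11}
J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters,
\emph{Hamilton cycles in random geometric graphs},
Ann. Appl. Probab. \textbf{21} (2011), 1053--1072.

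\bibitem{DDHM21}
V.~Dani, J.~D\'{\i}az, T.~P. Hayes and C.~Moore,
\emph{Reconstruction of random geometric graphs: breaking the $\Omega(r)$
distortion barrier}, arXiv:2107.14323.

\bibitem{DMPP16}
J.~D\'{\i}az, D.~Mitsche, G.~Perarnau and X.~P\'erez-Gim\'enez,
\emph{On the relation between graph distance and Euclidean distance in random
geometric graphs}, Adv. in Appl. Probab. \textbf{48} (2016), 848--864.

\bibitem{DGM26}
K.~Dubin, C.~Gorski and M.~Michelen,
\emph{The geometry of the giant component of random geometric graphs},
arXiv:2606.01627.

\bibitem{EMY07}
R.~B. Ellis, J.~L. Martin and C.~Yan,
\emph{Random geometric graph diameter in the unit ball},
Algorithmica \textbf{47} (2007), 421--438; arXiv:math/0501214.

\bibitem{FSS13}
T.~Friedrich, T.~Sauerwald and A.~Stauffer,
\emph{Diameter and broadcast time of random geometric graphs in arbitrary
dimensions}, Algorithmica \textbf{67} (2013), 65--88.

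\bibitem{G99}
G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{MP03}
S.~Muthukrishnan and G.~Pandurangan,
\emph{The bin-covering technique for thresholding random geometric graph
properties}, DIMACS Technical Report 2003-39.

\bibitem{P03}
M.~Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.

\end{thebibliography}

\end{document}
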